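# Sharp time correlations for KPZ growth from flat and diffusive initial conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider the inverse-gamma polymer or exponential last passage percolation (LPP), started from a random walk whose steps have size $\sigma\in[0,1]$. We prove that the correlation between the free energies at times $r\le N/2$ and $N$ is comparable to $\sigma^2(r/N)^{1/3}+r/N$, uniformly in $\sigma$, $r$ and $N$. For $\sigma>0$ we identify the exact leading term, sharpening the two-sided bound of Basu and Shen. For $\sigma=0$ we obtain the order conjectured by Ferrari and Spohn for flat data, with no logarithmic loss.

## 1. Introduction

### 1.1 The models

Let $(\omega_v)_{v\in\mathbb Z^2}$ be i.i.d. We treat two models together.

* **Inverse-gamma polymer.** The variable $e^{-\omega_v}$ is Gamma$(\mu)$, and $x\oplus y=\log(e^x+e^y)$.
* **Exponential LPP.** The variable $\omega_v$ is Exp$(1)$, and $x\oplus y=\max(x,y)$. Here we set $\mu=1$.

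Write $\langle t,x\rangle$ for the vertex $(t+x,t-x)$, and call $t$ its time and $x$ its position. The *weight* of an up-right path is the sum of $\omega$ over all its vertices except the first. The *value* of a set of paths is the $\oplus$-sum of their weights, and is $-\infty$ for the empty set. Let $L(u,v)$ be the value of the set of paths from $u$ to $v$, and put $L_r(k,j)=L(\langle0,k\rangle,\langle r,j\rangle)$.

For an initial condition $w:\mathbb Z\to\mathbb R$, the free energy at $(n,n)$ is
$$F_n=\bigoplus_k\big(w(k)+L_n(k,0)\big).$$
For the polymer, this is $\log Z^W_{(n,n)}$ of [BS] with $w=\log W$.

Let $Q_n$ be the quenched law of the starting point. For the polymer, $Q_n(k)=e^{w(k)+L_n(k,0)-F_n}$. For LPP, $Q_n$ is uniform on the maximizing $k$.

**Hypothesis.** There are $\sigma\in[0,1]$ and $A\ge1$ such that the following holds. The function $w$ is independent of $\omega$, and $w(0)=0$. Its increments are independent and centred, with variance at least $\sigma^2$ and $L^{16}$ norm at most $A\sigma$.

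The case $\sigma=0$ is the flat initial condition. Constants $c,C,r_0$, and those implicit in $\asymp$, depend only on the model and on $A$, unless another dependence is indicated. They never depend on $\sigma$.

### 1.2 Previous results

To my knowledge, the best previous results for well-separated times are the following.

* **Diffusive data.** Basu and Shen [BS, Theorem 1.2] proved $\operatorname{Corr}(F_r,F_N)\asymp(r/N)^{1/3}$ for independent, uniformly sub-exponential increments with variances bounded below, and for certain mixing increments. Their constants depend on the initial law and are not identified. The exact limiting covariance is known for stationary data [FS, FO, DMO]. For non-stationary random-walk data, [FO] gives the leading behaviour in the opposite regime $r/N\to1$.
* **Flat LPP.** Ferrari and Spohn [FS] conjectured that the covariance has order $r^{4/3}N^{-2/3}$. For $r/N$ fixed and $N\to\infty$, Basu, Ganguly and Zhang [BGZ] proved the lower bound, and an upper bound with an extra factor $\exp(C\log^{5/6}(N/r))$.
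* **Flat polymer.** Shen [Sh] proved the upper bound $Cr^{4/3}N^{-2/3}\log^{100}(N/r)$ for $r_0\le r\le N/2$, and left the lower bound open.

These papers differ slightly in which endpoint weights they count. The recent paper [CP] treats a different question, the spatial decay of the flat two-time covariance at fixed times.

### 1.3 New results

**Theorem 1.** In both models, for all $\sigma\in[0,1]$ and $r_0\le r\le N/2$,
$$\operatorname{Corr}(F_r,F_N)\asymp\sigma^2\Big(\frac rN\Big)^{1/3}+\frac rN .$$

The two terms have different origins. Write $\operatorname{Cov}(F_r,F_N)=V_{\rm bulk}+V_{\rm init}$, where
$$V_{\rm bulk}=\mathbb E\operatorname{Cov}(F_r,F_N\mid w),\qquad V_{\rm init}=\operatorname{Cov}\big(\mathbb E[F_r\mid w],\mathbb E[F_N\mid w]\big).$$
Put $\kappa_r^\pm=\operatorname{Cov}(F_r,w(\pm r))$ and $p_N=\mathbb E\,Q_N([1,\infty))$.

**Theorem 2.** In both models, for all $\sigma\in[0,1]$ and $r_0\le r\le N/2$:

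(a) $V_{\rm bulk}\asymp r^{4/3}N^{-2/3}$.

(b) $\kappa_r^\pm\asymp\sigma^2r^{2/3}$, and
$$\big|V_{\rm init}-p_N\kappa_r^+-(1-p_N)\kappa_r^-\big|\le C\sigma^2r^{2/3}(r/N)^{2/9}.$$

To state the limiting constant, let $a_0=2^{4/3}$ and $b_0=2^{2/3}$ for LPP. For the polymer, let $a_0=(-\psi''(\mu/2))^{1/3}$ and $b_0=a_0^2/\psi'(\mu/2)$, where $\psi$ is the digamma function.

**Theorem 3.** Let the increments of $w$ be i.i.d. and centred, with variance $s^2>0$ and a finite sixteenth moment. Put $\varsigma=s\sqrt{b_0/2}\,/a_0$. Let $\chi$ be the maximum, and $u_*$ the maximizer, of
$$u\mapsto\mathcal A(u)-u^2+\sqrt2\,\varsigma B(u),$$
where $\mathcal A$ is the Airy$_2$ process and $B$ is an independent standard two-sided Brownian motion. As $r\to\infty$ and $N/r\to\infty$, at any relative rate,
$$\operatorname{Corr}(F_r,F_N)\sim\frac{\varsigma^2\,\mathbb E|u_*|}{\operatorname{Var}\chi}\Big(\frac rN\Big)^{1/3}.$$

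These theorems go beyond the earlier results in three ways.

1. For independent increments, they replace the two-sided bound of [BS] by an asymptotic equality, and exponential moments by sixteen moments.
2. At $\sigma=0$ they remove the extra factors in [BGZ] and [Sh], and give the lower bound at all scales in both models.
3. They locate the crossover between flat and diffusive behaviour at $r/N\asymp\sigma^3$. They also give the exact order of the mean quenched covariance, which [BS] expected to be much smaller than the annealed one.

We do not treat the dependent increments allowed in [BS], or the regime $r>N/2$. The error exponent $2/9$ is not claimed to be optimal.

The main step is a two-sided estimate, without logarithms, for the probability that passing through $(r,r)$ is nearly optimal for $F_N$ (Section 5). This is the event behind the heuristic of [FS]. We estimate it using the fact that the free energy profile has a *monotone* density with respect to a random walk.

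## 2. Inputs and basic estimates

The limit shape $\Lambda(\langle t,x\rangle)$ equals $2t+2\sqrt{t^2-x^2}$ for LPP. For the polymer [Se], it equals
$$\min_{0<\alpha<\mu}\{-(t+x)\psi(\alpha)-(t-x)\psi(\mu-\alpha)\}.$$
We subtract $\Lambda(\langle1,0\rangle)/2$ from every weight, which changes no covariance. Then $-\Lambda(\langle t,x\rangle)\asymp x^2/t$ for $|x|\le2t/3$.

We use the following known results.

**(P1)** For each $p\ge1$ and each $v=\langle t,x\rangle$ with $|x|\le2t/3$, we have $\|L(0,v)-\Lambda(v)\|_p\le C_pt^{1/3}$.

**(P2)** For each $M$, $\liminf_n\mathbb P(L_n(0,0)>Mn^{1/3})>0$.

For the polymer, these follow from the moderate deviation estimates of [BSS, §3.3.1]. For LPP, (P1) follows from [LR] (see also [BGZ, §4]) and (P2) from [J].

The next input is used only for Theorem 3.

**(P3)** The linearly interpolated process $u\mapsto L_n(b_0un^{2/3},0)/(a_0n^{1/3})$ converges in law, locally uniformly, to $\mathcal A(u)-u^2$.

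This is contained in the convergence to the directed landscape, proved in [DV] for LPP and in [Z] for the polymer.

An $\oplus$-sum is convex and nondecreasing in its terms. It exceeds their maximum by at most the logarithm of their number. In both models, $Q_n$ is a subgradient of $w\mapsto F_n$, and
$$Q_n(J)\le\exp\Big(\bigoplus_{k\in J}\big(w(k)+L_n(k,0)\big)-F_n\Big).\tag{1}$$
We also use Harris's inequality: nondecreasing functions of independent variables are nonnegatively correlated.

Call a nonnegative random variable **tame** if each of its moments is bounded uniformly in all parameters, such as $r,N,\ell,\sigma$. Throughout,
$$\rho=\lceil r^{2/3}\rceil,\qquad w^*_\ell=\max_{|k|\le\ell}|w(k)|.$$
The Doob and Marcinkiewicz–Zygmund inequalities give $\|w_\ell^*\|_{16}\le C\sigma\sqrt\ell$. The *width* of a path is the maximum of $|x|$ along it, and its *range* is $\max x-\min x$.

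**Lemma 4.** For $r\ge10$ there is a tame $\Theta$, depending only on the weights at times in $(0,r]$, with the following properties.

(a) For all $k,j$,
$$L_r(k,j)\le\sqrt\rho\,\big[\Theta(1+|j|/\rho)^{1/4}-c\,((k-j)/\rho)^2\big].$$

(b) For all $\ell\ge\rho$ and $d\ge0$, the set of paths from time $0$ to time $r$ with width at most $\ell$ and range at least $d$ has value at most $\Theta\sqrt\ell-c\sqrt\rho\,(d/\rho)^2$.

*Proof.* We use a martingale form of the "stepping back" device of [BSiS]. Let $I_i=[i\rho,(i+1)\rho)$, and let $P_{ij}(s,t)$ be the value of the paths from $I_i$ at time $s$ to $I_j$ at time $t$. Put
$$P_{ij}=\max_{0\le t\le r}\max\{P_{ij}(0,t),P_{ij}(t,r)\}.$$

If $P_{ij}>-\infty$, then $|i-j|\rho\le2r$. Hence (P1) applies to $Y=L(\mathbf a,\mathbf b)$, where $\mathbf a=\langle-r,i\rho\rangle$ and $\mathbf b=\langle2r,j\rho\rangle$. For $0\le s\le t\le r$,
$$Y\ge\bigoplus_{u,v}\big(L(\mathbf a,u)+L(u,v)+L(v,\mathbf b)\big),$$
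where $u$ ranges over $I_i$ at time $s$ and $v$ over $I_j$ at time $t$. The two outer terms are independent of the weights at times in $(s,t]$, and have mean at least $-C\sqrt\rho$. Jensen's inequality gives
$$P_{ij}(s,t)\le\mathbb E\big[Y\mid\text{weights at times in }(s,t]\big]+C\sqrt\rho .$$

Apply Doob's inequality forward and backward in time. By (P1), $(P_{ij}/\sqrt\rho+c(i-j)^2)_+$ is tame. Since $\sum_{i,j}(1+|i|+|j|)^{-p/4}<\infty$ for $p>8$, there is a tame $\Theta_0$ with
$$P_{ij}\le\sqrt\rho\,\big[\Theta_0(1+|i|+|j|)^{1/4}-c(i-j)^2\big]\quad\text{for all }i,j.$$
Part (a) follows, using $\Theta_0y^{1/4}\le\varepsilon y^2+C_\varepsilon\Theta_0^{8/7}$ with $y=|k-j|/\rho$.

A path in (b) is, at some time $t$, at distance at least $d/2$ from its starting position. Classify the paths by such a $t$ and by the intervals $I_i,I_j,I_k$ occupied at times $0,t,r$. Each class has value at most $P_{ij}+P_{jk}$, with $|i-j|\ge d/(2\rho)-1$. The logarithm of the number of classes is at most $C\sqrt\ell$. This proves (b). ∎

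Define
$$W=\sup_k\frac{|w(k)|}{\sqrt\rho\,(1+|k|/\rho)},\qquad\Xi=1+\Theta+W+\frac{|L_r(0,0)|}{\sqrt\rho}.$$
Summing over dyadic ranges of $k$ shows that $\|W\|_{16}\le C$, so $\|\Xi\|_{16}\le C$. Lemma 4(a) and $F_r\ge L_r(0,0)$ give
$$w(k)+L_r(k,0)\le\sqrt\rho\,\big(C\Xi^2-c(k/\rho)^2\big),\qquad|F_r|\le C\Xi^2\sqrt\rho.\tag{2}$$
Consequently, for $r\ge r_0$ and $y\ge0$,
$$\|F_r\|_8\le Cr^{1/3},\qquad\operatorname{Var}F_r\asymp r^{2/3},\qquad\mathbb E\,Q_r(\{|k|\ge y\rho\})\le C(1+y)^{-16}.\tag{3}$$
The variance lower bound follows from $|\mathbb EF_r|\le Cr^{1/3}$, $F_r\ge L_r(0,0)$ and (P2). The last bound follows from (1), (2) and Markov's inequality for $\Xi$.

## 3. The profile has a monotone density

In Sections 3 and 5, $N$ is large and $0\le r\le N/2$. For $-(N-r)\le j<N-r$, put
$$G(j)=\omega_v+L(v,\langle N,0\rangle),\qquad v=\langle r+\tfrac12,j+\tfrac12\rangle,$$
and put $G(j)=-\infty$ otherwise. The profile $G$, the function $w$ and the weights at times at most $r$ are independent. Moreover,
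$$F_N=\bigoplus_{k,j}\Big(w(k)+L_r(k,j)+\big[G(j)\oplus G(j-1)\big]\Big).\tag{4}$$
By (P1) and Lemma 4(a),
$$\frac{|G(j)|}{N^{1/3}}\text{ is tame for }|j|\le6N^{2/3},\qquad\sup_j\frac{(G(j)+cj^2/N)_+}{N^{1/3}}\text{ is tame.}\tag{5}$$

Let $q$ be the probability density proportional to $\cosh(x/2)^{-\mu}$ for the polymer, and to $e^{-|x|/2}$ for LPP. It is even, positive, bounded and log-concave.

The next lemma is a form of the Gibbs property of the associated line ensemble (compare [COSZ]). Its use for monotone comparisons is in the spirit of [CH]. We give a direct proof, based on the computation behind the Burke property of [Se].

**Lemma 5.** The vector $G$ has density $\Phi(g)\prod_jq(g(j)-g(j-1))$, where $\Phi$ is nondecreasing in every coordinate except the first and the last.

*Proof.* Adding a constant to $G$ preserves the assertion, so we use the original, uncentred weights. Let $f$ be their density. Let $\gamma$ be the corresponding density with parameter $\mu/2$: thus $\gamma(x)\propto e^{-\mu x/2-e^{-x}}$ for the polymer and $\gamma(x)\propto e^{-x/2}\mathbf 1_{x>0}$ for LPP. Direct computation gives
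$$f(x)=C_0e^{-\mu x/2}\gamma(x),\qquad f\big(z-(a\oplus b)\big)=\frac{\gamma(z-a)\gamma(z-b)}{q(a-b)}.$$
Changing signs shows that $z\mapsto\gamma(a-z)\gamma(b-z)/q(a-b)$ is the density of $-((-a)\oplus(-b))-\omega$.

Let $g=(g_0,\dots,g_m)$ be the free energies to $(N,N)$ from the $m+1$ vertices lying $m$ steps before it, with both endpoint weights included. The next such vector is obtained using fresh independent weights:
$$g'_0=g_0+\omega_0,\qquad g'_i=(g_{i-1}\oplus g_i)+\omega_i\ \ (1\le i\le m),\qquad g'_{m+1}=g_m+\omega_{m+1}.$$
We claim that $g$ has density
$$e^{-\mu(g_0+g_m)/2}\,\Psi_m(g)\prod_{i=1}^mq(g_i-g_{i-1}),$$
with $\Psi_m$ bounded and nondecreasing in all coordinates.

For $m=0$ this holds with $\Psi_0(x)\propto\exp(-e^{-x})$ or $\Psi_0(x)=\mathbf 1_{x>0}$. If it holds for $m$, then $(g,g')$ has density
$$C_0^2\,e^{-\mu(g_0'+g'_{m+1})/2}\,\Psi_m(g)\prod_{i=0}^m\gamma(g_i'-g_i)\,\gamma(g'_{i+1}-g_i).$$
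Integrating over $g$ gives the claim for $m+1$, with
$$\Psi_{m+1}(g')=C_0^2\,\mathbb E\,\Psi_m\Big(\big(-((-g_i')\oplus(-g_{i+1}'))-\omega_i\big)_{i=0}^m\Big).$$
This function is again bounded and nondecreasing. ∎

**Bridges.** Let $q_n$ be the $n$-fold convolution of $q$, which is log-concave. Consider a $q$-walk bridge ending at $b$. Given the current value $x$, the next value has density proportional to $q(y-x)q_m(b-y)$ for the appropriate $m$. This density has monotone likelihood ratio in $x$ and in $b$.

Successive quantile transforms therefore realize the bridge from $a$ to $b$ as a function $\beta(a,b;\mathbf u)$ of independent uniform variables $\mathbf u$, such that
$$\beta\text{ is nondecreasing in }a,b,\mathbf u,\qquad\beta(a+\delta,b+\delta;\mathbf u)=\beta(a,b;\mathbf u)+\delta.\tag{6}$$

For $0\le\theta\le\mu/4$, let $S^\theta$ be the walk from $0$ with step density proportional to $e^{-\theta x}q(x)$. Its bridges do not depend on $\theta$. Its steps have mean between $-C\theta$ and $-c\theta$, variance at least $c$, and uniformly bounded moments.

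**Lemma 6.** Fix a sign, and let $j_0$ and $j_0\pm n$ lie in the domain of $G$. Put
$$Y=1+\frac{|G(j_0\pm n)-G(j_0)|}{\sqrt n},\qquad\theta=\frac{C_1Y}{\sqrt n},$$
where $C_1$ is a large constant. Let $\mathcal E$ be generated by the values of $G$ at all sites not strictly between $j_0$ and $j_0\pm n$. On $\{\theta\le\mu/4\}$, every nonnegative nonincreasing function $\varphi$ satisfies
$$\mathbb E\Big[\varphi\big((G(j_0\pm i)-G(j_0))_{0\le i\le n}\big)\,\Big|\,\mathcal E\Big]\le2\,\mathbb E\,\varphi\big((S_i^\theta)_{0\le i\le n}\big),$$
with $\theta$ held fixed on the right.

*Proof.* Let $y=G(j_0\pm n)-G(j_0)$. By Lemma 5, the conditional law is that of $\beta(0,y;\mathbf u)$ reweighted by a nondecreasing function. By Harris's inequality, the left side is at most $\mathbb E\varphi(\beta(0,y;\mathbf u))$.

For large $C_1$, Chebyshev's inequality gives $\mathbb P(S_n^\theta\le y)\ge\frac12$. Conditioning on $S_n^\theta$ and using (6), we get $\mathbb E\varphi(S^\theta)\ge\frac12\mathbb E\varphi(\beta(0,y;\mathbf u))$. ∎

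**Lemma 7.** For all $\ell\ge1$, the variable $\Gamma_\ell=\ell^{-1/2}\max_{|j|\le\ell}(G(j)-G(0))$ is tame. For $\ell\le N^{2/3}$, so is $\ell^{-1/2}\max_{|j|\le\ell}|G(j)-G(0)|$.

*Proof.* Take $i\ne j$ in $[-N^{2/3},N^{2/3}]$. Apply Lemma 6 from $i$ in the direction of $j$, with $n=\lceil2N^{2/3}\rceil$. By (5), $Y$ is tame. On $\{\theta\le\mu/4\}$,
$$\mathbb E\big[(G(i)-G(j))_+^p\mid\mathcal E\big]\le C_p\big(|i-j|^{1/2}+\theta|i-j|\big)^p\le C_pY^p|i-j|^{p/2}.$$
The complementary event has probability smaller than any power of $1/N$. By (5) and Cauchy–Schwarz, it contributes at most $C_p$.

Exchanging $i$ and $j$ gives $\|G(i)-G(j)\|_p\le C_p|i-j|^{1/2}$. Dyadic chaining proves both assertions for $\ell\le N^{2/3}$. For larger $\ell$, the first follows from (5). ∎

We also need a comparison in the other direction. Let $S$ be a two-sided $q$-walk with $S(0)=0$.

**Lemma 8.** There are constants $M_0,c_0>0$ with the following property. Let $b\ge1$, let $N\ge N(b)$, and let $R\in[N^{2/3},3N^{2/3}]$ be an integer. Let $E$ be a Borel set of paths $s$ on $[-R,R]$ with $s(0)=0$ and $|s|\le b\sqrt R$. Then, with probability at least $c(b)\,\mathbb P(S|_{[-R,R]}\in E)$, both $(G-G(0))|_{[-R,R]}\in E$ and
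$$G(j)\le G(\pm R)+\sqrt R\,\big(M_0-c_0(j/R)^2\big)\quad\text{whenever }\pm j\ge R.\tag{7}$$

*Proof.* Let $\mathcal T$ be the set of profiles $g$ such that

* $|g(j)|\le M_1\sqrt R$ for $j\in\{0,\pm R,\pm2R\}$, and
* $g(j)\le\sqrt R\,(M_1-c_0(j/R)^2)$ for all $j$.

By (5), we can fix $M_1$ and $c_0$ so that $\mathbb P(G\in\mathcal T)\ge\frac12$.

Parametrize a profile by $(z,s,\zeta)$. Here $z=g(0)$ and $s=(g-g(0))|_{[-R,R]}$. The variable $\zeta$ consists of $(g(j))_{|j|\ge2R}$ and the uniform variables generating the two bridges on $R\le|j|\le2R$. By Lemma 5, the law of $G$ is the image of a measure $\varpi\,dz\,\mathbb P(S\in ds)\,\nu(d\zeta)$, where $\nu$ is $\sigma$-finite and
$$\varpi(z,s,\zeta)=\Phi(g)\,q_R\big(g(2R)-g(R)\big)\,q_R\big(g(-2R)-g(-R)\big).$$

Suppose $(z,s,\zeta)$ gives a profile $g\in\mathcal T$. Take any $s'\in E$ and $z'\in[(M_1+b)\sqrt R,(M_1+b+1)\sqrt R]$, and let $g'$ correspond to $(z',s',\zeta)$. Then $g'\ge g$ on $[-R,R]$. By (6), $g'\ge g$ everywhere, with equality for $|j|\ge2R$. Hence $\Phi(g')\ge\Phi(g)$.

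Also by (6), $g'(j)-g(j)\le g'(\pm R)-g(\pm R)$ for $\pm j\ge R$. So $g'$ satisfies (7) with $M_0=2M_1$.

By the local central limit theorem, $q_R\le C/\sqrt R$ everywhere, and the two $q_R$ factors for $g'$ are at least $c(b)/\sqrt R$. Thus $\varpi(z',s',\zeta)\ge c(b)\,\varpi(z,s,\zeta)$. Since $|z|\le M_1\sqrt R$ on $\mathcal T$, it follows that
$$\varpi(z',s',\zeta)\,\mathbf 1\{g'\text{ satisfies (7)}\}\ge\frac{c(b)}{2M_1\sqrt R}\iint\varpi(z,s,\zeta)\,\mathbf 1\{g\in\mathcal T\}\,dz\,\mathbb P(S\in ds).$$
Integrate over $z'$, $s'$ and $\zeta$. ∎

## 4. A ballot estimate

The optional stopping method for moving boundaries is classical; see [DSW]. We include the uniform version that we need.

**Lemma 9.** Let $\eta_1,\eta_2,\dots$ be independent and centred, with $\mathbb E\eta_i^2\ge1/A'$ and $\mathbb E\eta_i^4\le A'$. Put $\Sigma_i=\eta_1+\dots+\eta_i$. The following hold with constants depending only on $A'$.

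(a) For $h\ge1$, $m\ge0$ and $n\ge1$,
$$\mathbb P\big(\Sigma_i\le h+\sqrt h\,i^{1/4}+mi\text{ for all }i\le n\big)\le Ch\,(m+n^{-1/2}).$$

(b) For each $K\ge1$ there is $h=h(K,A')$ such that, for all $n\ge1$,
$$\mathbb P\big(\Sigma_i\le h-Ki^{1/4}\text{ for all }i\le n\big)\ge cn^{-1/2}.$$

*Proof.* (a) First suppose $m\sqrt n\le\delta$, for a small constant $\delta$. Let $T$ be the first time the barrier is exceeded, and put $\alpha=\max_{k\le n}\sqrt k\,\mathbb P(T\ge k)$. Fix $k\le n$ and write $\tau=T\wedge k$.

The moment assumptions give $\mathbb E(\Sigma_k)_-\ge c\sqrt k$. By Harris's inequality and optional stopping,
$$c\sqrt k\,\mathbb P(T\ge k)\le\mathbb E[(\Sigma_k)_-;T\ge k]\le\mathbb E(\Sigma_\tau)_-=\mathbb E(\Sigma_\tau)_+\le\mathbb E\big[h+\sqrt h\,\tau^{1/4}+m\tau+|\eta_\tau|\big].$$
The event $\{\tau\ge2^j\}$ is independent of $\max_{2^j\le i<2^{j+1}}|\eta_i|$, whose mean is at most $C2^{j/4}$. Therefore
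$$\mathbb E|\eta_\tau|+\mathbb E\tau^{1/4}\le C\sum_{j\ge0}2^{j/4}\min(1,\alpha2^{-j/2})\le C\sqrt\alpha.$$
Also $\mathbb E\tau\le2\alpha\sqrt n$. Maximizing over $k$ gives $c\alpha\le h+C\sqrt{h\alpha}+2\delta\alpha$. For small $\delta$, this yields $\alpha\le Ch$.

If $m\sqrt n>\delta$, apply this bound with $n$ replaced by $\lfloor\delta^2/m^2\rfloor$. When $m>\delta$ the assertion is trivial.

(b) Let $T$ be the first time the new barrier is exceeded. By (a), $\mathbb ET^{1/4}\le C\sqrt h$ and $\mathbb E(T\wedge n)\le Ch\sqrt n$. We may assume $\mathbb P(T>n)\le\frac12$. Then, for large $h$,
$$\mathbb E[-\Sigma_n;T>n]=\mathbb E[\Sigma_T;T\le n]\ge h/2-CK\sqrt h\ge h/4.$$
By Cauchy–Schwarz, $h^2/16\le\mathbb P(T>n)\,\mathbb E\Sigma_{T\wedge n}^2\le Ch\sqrt n\,\mathbb P(T>n)$. ∎

## 5. The key estimate

Put $U=F_N-G(0)$. By (4),
$$U\ge F_r\ge L_r(0,0).\tag{8}$$
Typically $U$ has order $N^{1/3}$. We estimate the probability that it is much smaller.

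Let $\mathcal G_\ell$ be generated by the weights at times at most $r$ and the restrictions of $w$ and $G$ to $[-\ell,\ell]$. We may also adjoin auxiliary independent randomness.

**Proposition 10.** For each integer $\ell\ge\max(1,r^{2/3})$ there is a tame, $\mathcal G_\ell$-measurable $K_\ell$ such that, for all $u\in\mathbb R$,
$$\mathbb P(U\le u\mid\mathcal G_\ell)\le K_\ell\,\frac{\ell+(w_\ell^*)^2+u^2}{N^{2/3}}.$$

*Proof.* We may assume $\ell\le N^{2/3}$. Put $n=\lceil N^{2/3}/\ell\rceil$ and $j_i=(i+1)\ell$. By (P1), the variable
$$D=1+\sup_{i\ge1,\,\pm}\frac{|L_r(\pm j_i,\pm j_i)|}{\sqrt\ell\,i^{1/4}}$$
is tame. Define the $\mathcal G_\ell$-measurable variable
$$h=D^2+\ell^{-1/2}\Big(|u|+w_\ell^*+\max_\pm|G(\pm\ell)-G(0)|\Big).$$
By (4), $F_N\ge w(j)+L_r(j,j)+G(j)$ for every $j$. So $U\le u$ implies, for both signs,
$$\frac{(w+G)(\pm j_i)-(w+G)(\pm\ell)}{\sqrt\ell}\le h+\sqrt h\,i^{1/4},\qquad1\le i\le n.\tag{9}$$

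Condition on $\mathcal G_\ell$ and on $G(\pm j_n)$. By (5), the variables $Y_\pm=1+|G(\pm j_n)-G(\pm\ell)|/\sqrt{n\ell}$ are tame. For fixed $w$, the events (9) are decreasing in $G$ on the two outer intervals. Apply Lemma 6 to one interval and then to the other. Then average over the increments of $w$ outside $[-\ell,\ell]$, which are independent on the two sides.

On each side this replaces $G$ by $S^{\theta_\pm}$, with $\theta_\pm=C_1Y_\pm/\sqrt{n\ell}$, at the cost of a factor $2$. The resulting walk in (9) has drift $-m_\pm$, where
$$0\le m_\pm\le C\theta_\pm\sqrt\ell\le CY_\pm/\sqrt n.$$
Its centred steps satisfy the assumptions of Lemma 9, uniformly in $\sigma$. Each side therefore contributes a factor at most $ChY_\pm/\sqrt n$. If $\theta_\pm>\mu/4$, the same bound holds trivially, because then $Y_\pm/\sqrt n\ge c$. Hence
$$\mathbb P(U\le u\mid\mathcal G_\ell)\le Ch^2n^{-1}\,\mathbb E[Y_+Y_-\mid\mathcal G_\ell].$$
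Now use Lemma 7 and $n^{-1}\le\ell N^{-2/3}$. ∎

**Proposition 11.** There is a constant $M$ such that, for $r_0\le r\le N/2$,
$$\mathbb P(U\le M\sqrt\rho)\ge c\rho N^{-2/3}.$$

*Proof.* Put $n=\lceil N^{2/3}/\rho\rceil$ and $R=n\rho\in[N^{2/3},3N^{2/3}]$. By (3) and (5), $\|U\|_2\le C\sqrt{n\rho}$. This proves the claim when $n$ is bounded, so assume $n\ge n_0$, with $n_0$ chosen below. Rewrite (4) as
$$U=\bigoplus_j\big(H(j)+G(j)-G(0)\big),\qquad H(j)=\bigoplus_k\Big(w(k)+\big[L_r(k,j)\oplus L_r(k,j+1)\big]\Big).$$

*Step 1: regularity.* Take the walk $S$ independent of everything else. On each side of the origin, call $\pm[(i-1)\rho,i\rho]$ the $i$th block. Let $\sqrt\rho\,\eta_i$ be the outward increment of $w+S$ across this block. Let $\sqrt\rho\,O_i$ be the sum of the oscillations of $w$ and $S$ on it. Then $|\eta_i|\le O_i$ and $\|O_i\|_{16}\le C$.

Fix $K$ so large that each of the following events has probability at least $\frac12$:

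* $\Omega^\pm$: on the given side, $O_i\le Ki^{1/8}$ for all $i\le n$.
* $\mathcal O^\pm$: the oscillation of $w$ on block $i$ is at most $K\sqrt\rho\,i^{1/8}$ for all $i>n$, and $|w(j)-w(\pm R)|\le K|j|/\sqrt R$ whenever $\pm j\ge R$.
* $\{\Theta\le K\}$.

Conditionally on $\Omega^\pm$, the $\eta_i$ remain independent. We have $\mathbb E[O_i;O_i>Ki^{1/8}]\le CK^{-15}i^{-15/8}$. So, for large $K$, the absolute values of their conditional means sum to at most $1$. Their conditional variances are at least $c$, and their conditional fourth moments are at most $C$.

Suppose all five events hold. With $x=1+|j|/\rho$ and $y=|k-j|/\rho$, we have
$$|w(k)-w(j)|\le K\sqrt\rho\,(y+2)(x+y)^{1/8}.$$
Combine this with Lemma 4(a) and maximize over $y$. For a constant $K_1$, we obtain
$$H(j)\le w(j)+K_1\sqrt\rho\,(1+|j|/\rho)^{1/4}\quad\text{for all }j.\tag{10}$$

*Step 2: a random walk event.* Put $K_2=K+2K_1+1$. Fix $M_2>0$ such that
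$$M_2\ge M_0-c_0v^2+K_2v\quad\text{for all }v\ge1.\tag{11}$$
On each side, let $\Sigma_i=\eta_1+\dots+\eta_i$ and $T=\min\{i:\Sigma_i>h-K_2i^{1/4}\}$. By Lemma 9(b), we can fix $h$ so that $\mathbb P(T>n\mid\Omega^\pm)\ge c/\sqrt n$.

Apply Harris's inequality and the Berry–Esseen theorem under the conditional law. For large $n_0$, this gives
$$\mathbb P\big(\Omega^\pm,\ T>n,\ \Sigma_n\le-M_2\sqrt n\big)\ge c_1/\sqrt n.$$
Lemma 9(a) gives $\mathbb E(T\wedge n)\le C\sqrt n$. Doob's inequality for $S$, stopped after $\rho(T\wedge n)$ steps, then yields
$$\mathbb P\Big(T>n,\ \max_{0\le j\le R}|S(\pm j)|>b\sqrt R\Big)\le\frac{C\rho\,\mathbb E(T\wedge n)}{b^2R}\le\frac C{b^2\sqrt n}.$$
So, for a large constant $b$, each of the events
$$E^\pm=\Omega^\pm\cap\Big\{T>n,\ \Sigma_n\le-M_2\sqrt n,\ \max_{0\le j\le R}|S(\pm j)|\le b\sqrt R\Big\}$$
has probability at least $c/\sqrt n$. The five events $E^\pm$, $\mathcal O^\pm$, $\{\Theta\le K\}$ are independent.

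*Step 3: transfer to $G$.* Apply Lemma 8 conditionally on $w$ and $\Theta$. With probability at least $c/n$, these five events hold with $G-G(0)$ in place of $S$, and (7) holds too. We claim that then
$$H(j)+G(j)-G(0)\le\sqrt\rho\,\big(h-(|j|/\rho)^{1/4}\big)\quad\text{for all }j.\tag{12}$$

If $j$ lies in block $i\le n$, then (10) bounds the left side by
$$\sqrt\rho\,(\Sigma_i+O_i+2K_1i^{1/4})\le\sqrt\rho\,(h-i^{1/4}).$$
If $v=|j|/R\ge1$, then $\sqrt\rho\,(|j|/\rho)^{1/4}\le v\sqrt R$. Hence (7), (10), (11) and $\mathcal O^\pm$ give
$$H(j)+G(j)-G(0)+\sqrt\rho\,(|j|/\rho)^{1/4}\le\sqrt R\,\big(-M_2+M_0-c_0v^2+K_2v\big)\le0.$$
This proves (12). It follows that $U\le h\sqrt\rho+\log\sum_je^{-|j|^{1/4}}\le M\sqrt\rho$. Finally, $1/n=\rho/R\ge\rho/(3N^{2/3})$. ∎

## 6. The bulk term: proof of Theorem 2(a)

### Lower bound

Given $w$, the variable $F_r$ is independent of $G$. Hence $V_{\rm bulk}=\mathbb E\operatorname{Cov}(F_r,U\mid w,G)$. Write $\hat{\mathbb P}=\mathbb P(\cdot\mid w,G)$. Hoeffding's identity reads
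$$\operatorname{Cov}(F_r,U\mid w,G)=\iint\Big[\hat{\mathbb P}(F_r>x,U>y)-\hat{\mathbb P}(F_r>x)\,\hat{\mathbb P}(U>y)\Big]dx\,dy.$$
The integrand is nonnegative by Harris's inequality. For $y\le x$, (8) shows that it equals $\hat{\mathbb P}(F_r>x)\,\hat{\mathbb P}(U\le y)$.

Keep only the region $M\sqrt\rho\le y\le x\le(M+1)\sqrt\rho$. By (8), (P2) and Proposition 11, after enlarging $r_0$,
$$V_{\rm bulk}\ge\frac\rho2\,\mathbb P\big(L_r(0,0)>(M+1)\sqrt\rho\big)\,\mathbb P(U\le M\sqrt\rho)\ge c\rho^2N^{-2/3}.$$

### Upper bound

We decompose $F_r$ into restricted free energies, as in [BS], and apply Proposition 10 at each scale. In this proof, the weight of a path from time $0$ includes $w$ at its starting point. Put $\ell_m=2^m\rho$.

*Step 1: localizing $F_r$.* Let $F^{[m]}$ be the larger of $-2^m\sqrt\rho$ and the value of the paths to $\langle r,0\rangle$ of width at most $\ell_m$. It depends only on $w|_{[-\ell_m,\ell_m]}$ and the weights in
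$$\mathcal B_m=\{0<t\le r,\ |x|\le\ell_m\}.$$

By Lemma 4(b), the paths to $\langle r,0\rangle$ with width in $(\ell_{j-1},\ell_j]$ have value at most $\sqrt\rho\,(C\Xi2^j-c4^j)$. Also $F_r\ge-\Xi\sqrt\rho$. So there is a small constant $c'$ such that $0\le F_r-F^{[m]}\le Ce^{-c4^m}$ on $\{\Xi\le c'2^m\}$.

On the complementary event, (2) gives $|F_r-F^{[m]}|\le|F_r|+2^m\sqrt\rho\le C\Xi^2\sqrt\rho$. In both cases,
$$|F_r-F^{[m]}|\le C\Xi^44^{-m}\sqrt\rho.$$
Put $D_0=F^{[0]}$ and $D_m=F^{[m]}-F^{[m-1]}$ for $m\ge1$. Then
$$F_r=\sum_{m\ge0}D_m\ \text{ in }L^2,\qquad\|D_m\|_2\le C4^{-m}\sqrt\rho.\tag{13}$$

*Step 2: resampling.* Fix $m$ and resample the weights in $\mathcal B_m$. Primes denote quantities in the new environment, and we adjoin the new weights to every $\mathcal G_\ell$. By exchangeability,
$$\mathbb E\operatorname{Cov}(D_m,F_N\mid w)=\tfrac12\mathbb E\big[(D_m-D_m')(F_N-F_N')\big]\le\mathbb E\big[|D_m-D_m'|\,(F_N'-F_N)_+\big].\tag{14}$$

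Classify the paths to $\langle N,0\rangle$ that meet $\mathcal B_m$ by the width of their part up to time $r$. Class $m+1$ has width at most $\ell_{m+1}$. For $j\ge m+2$, class $j$ has width in $(\ell_{j-1},\ell_j]$, so this part has range at least $\ell_j/4$.

Let $G(0)+a_j$ be the value of class $j$ in the new environment. Paths avoiding $\mathcal B_m$ keep their weights, so
$$(F_N'-F_N)_+\le\sum_{j>m}\log\big(1+e^{a_j-U}\big).\tag{15}$$
For a large constant $C$, put
$$\Xi_j=C\Big(1+\Theta'+\Gamma_{2\ell_j}+\frac{w^*_{2\ell_j}+|L_r(0,0)|}{\sqrt{\ell_j}}\Big),\qquad z_j=\Xi_j\sqrt{\ell_j}.$$
By Lemma 7, $\|\Xi_j\|_{16}\le C$. The variables $a_j,z_j,D_m,D_m'$ are all $\mathcal G_{2\ell_j}$-measurable. By (8) and Lemma 4(b),
$$U\ge-z_j,\qquad a_j\le z_j-c4^j\sqrt\rho\,\mathbf 1_{j\ge m+2}.$$

*Step 3: summation.* Since $\log(1+e^{a-U})=\int_U^\infty(1+e^{u-a})^{-1}du$, Proposition 10 gives
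$$\begin{aligned}\mathbb E\big[\log(1+e^{a_j-U})\mid\mathcal G_{2\ell_j}\big]&\le\frac{CK_{2\ell_j}}{N^{2/3}}\int_{-z_j}^\infty(z_j^2+u^2)\min(1,e^{a_j-u})\,du\\&\le\frac{CK_{2\ell_j}}{N^{2/3}}\,z_j^3\min(1,e^{a_j+z_j}).\end{aligned}$$
For $j\ge m+2$ we have $a_j+z_j\le\sqrt\rho\,(2\Xi_j2^{j/2}-c4^j)$. Distinguishing whether $2\Xi_j2^{j/2}\le c4^j/2$, we get
$$\min(1,e^{a_j+z_j})\le C\,\Xi_j^2\,8^{-j}.$$

Now $z_j^3=\Xi_j^3\,2^{3j/2}\rho^{3/2}$, and $\|K_{2\ell_j}\Xi_j^5\|_2\le C$ by Hölder's inequality. So (13)–(15) and Cauchy–Schwarz give
$$\mathbb E\operatorname{Cov}(D_m,F_N\mid w)\le C4^{-m}\sqrt\rho\cdot\frac{\rho^{3/2}}{N^{2/3}}\Big(2^{3m/2}+\sum_{j\ge m+2}2^{-3j/2}\Big)\le C2^{-m/2}\frac{\rho^2}{N^{2/3}}.$$
Summing over $m$ proves $V_{\rm bulk}\le C\rho^2N^{-2/3}$. ∎

## 7. The initial term: proof of Theorem 2(b)

The case $\sigma=0$ is trivial, so assume $\sigma>0$. Let $\mathcal W_\ell$ be generated by $w|_{[-\ell,\ell]}$. We first show that the side on which the long path starts is almost independent of $\mathcal W_\ell$.

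**Lemma 12.** For integers $\ell\ge1$ and $|i|\le\ell$,
$$\big\|\mathbb E[Q_N([i,\infty))\mid\mathcal W_\ell]-p_N\big\|_4\le C(\ell/N^{2/3})^{1/3}.$$

*Proof.* We may assume $\ell\le N^{2/3}/8$. Put $d=\lceil\ell^{1/3}N^{4/9}\rceil$, so that $4\ell\le d\le N^{2/3}$. Split $F_N=F^-\oplus F^0\oplus F^+$ according to whether the starting point satisfies $k<-d$, $|k|\le d$ or $k>d$.

Let $\varphi(x)=(1+e^{-x})^{-1}$ for the polymer and $\varphi(x)=\mathbf 1_{x>0}$ for LPP. Almost surely,
$$\big|Q_N([i,\infty))-\varphi(F^+-F^-)\big|\le e^{F^0-F_N}.\tag{16}$$
For the polymer, both terms on the left lie between $Q_N((d,\infty))$ and $Q_N([-d,\infty))$. For LPP, they agree if $F^0<F_N$, since $F^+\ne F^-$ almost surely.

Apply Proposition 10 with $r=0$. The variable $a=F^0-G(0)$ is $\mathcal G_{d+1}$-measurable and satisfies $0\le a\le U$. By Lemma 7, $\|a\|_{16}\le C\sqrt d$. Moreover,
$$\mathbb E[e^{F^0-F_N}\mid\mathcal G_{d+1}]=\int_a^\infty e^{a-u}\,\mathbb P(U\le u\mid\mathcal G_{d+1})\,du\le CK_{d+1}\frac{d+(w_{d+1}^*)^2+a^2}{N^{2/3}}.$$
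So the conditional expectation of the right side of (16), given $\mathcal W_\ell$, has $L^4$ norm at most $Cd/N^{2/3}$.

Next write $F^+-F^-=y+\Sigma+Z$, where $y=w(\ell)-w(-\ell)$ and $y+\Sigma=w(d)-w(-d)$. Then $\mathcal W_\ell$, $\Sigma$ and $Z$ are independent. Since $\varphi$ is monotone with values in $[0,1]$, the Berry–Esseen theorem gives
$$\big|\mathbb E[\varphi(F^+-F^-)\mid\mathcal W_\ell]-\mathbb E\varphi(\Sigma+Z)\big|\le\sup_x\mathbb P\big(x\le\Sigma\le x+|y|\,\big|\,\mathcal W_\ell\big)\le C\,\frac{|y|+\sigma}{\sigma\sqrt d}.$$
The last expression has $L^4$ norm at most $C\sqrt{\ell/d}$.

Both errors are at most $C(\ell/N^{2/3})^{1/3}$. Hence $\mathbb E[Q_N([i,\infty))\mid\mathcal W_\ell]$ is within this $L^4$ distance of the constant $\mathbb E\varphi(\Sigma+Z)$. Taking $i=1$ and averaging shows that $p_N$ is too. ∎

Define the outward increments $\xi_{\pm i}=w(\pm i)-w(\pm(i-1))$ for $i\ge1$. Put $J_i=[i,\infty)$ and $\pi_i=p_N$ for $i>0$. Put $J_i=(-\infty,i]$ and $\pi_i=1-p_N$ for $i<0$.

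A superscript $(i)$ means that $\xi_i$ is replaced by an independent copy $\xi_i'$. This adds $\xi_i'-\xi_i$ to $w$ on $J_i$. The subgradient property gives
$$Q_n(J_i)\,(\xi_i'-\xi_i)\le F_n^{(i)}-F_n\le Q_n^{(i)}(J_i)\,(\xi_i'-\xi_i).\tag{17}$$

Reveal the $\xi_i$ in the order $1,-1,2,-2,\dots$, and let $\Delta_iF_n$ be the resulting martingale differences. Thus $\Delta_iF_n$ is the conditional expectation of $F_n-F_n^{(i)}$ given the variables revealed up to and including $\xi_i$. By (17), Hölder's inequality and (3),
$$\|\Delta_iF_r\|_2\le C\sigma\,\|Q_r(J_i)\|_4\le C\sigma(1+|i|/\rho)^{-4}.\tag{18}$$

For $n=N$, subtract $\pi_i(\xi_i'-\xi_i)$ throughout (17) and condition on $(\mathcal W_{|i|},\xi_i')$. Lemma 12 and Hölder's inequality control both outer terms in $L^2$. Conditioning further gives
$$\|\Delta_iF_N-\pi_i\xi_i\|_2\le C\sigma\,(|i|/N^{2/3})^{1/3}.\tag{19}$$

The variable $F_r$ depends on $\xi_i$ only for $|i|\le r$. By orthogonality,
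$$V_{\rm init}=\sum_{0<|i|\le r}\mathbb E[\Delta_iF_r\,\Delta_iF_N],\qquad\kappa_r^\pm=\sum_{i=1}^r\mathbb E[\xi_{\pm i}\,\Delta_{\pm i}F_r].\tag{20}$$
Therefore $\kappa_r^\pm\le C\sigma^2\rho$, and
$$\big|V_{\rm init}-p_N\kappa_r^+-(1-p_N)\kappa_r^-\big|\le C\sigma^2\sum_{i\ge1}\frac{(i/N^{2/3})^{1/3}}{(1+i/\rho)^4}\le C\sigma^2r^{2/3}(r/N)^{2/9}.$$

It remains to bound $\kappa_r^\pm$ from below. By reflection it suffices to treat $\kappa_r^+$. We have $\mathbb E(\xi_i'-\xi_i)_+^2=\operatorname{Var}\xi_i\ge\sigma^2$. By Cauchy–Schwarz, we can fix a constant $K$ such that
$$\mathbb E[(\xi_i'-\xi_i)_+^2;\,W\le K]\ge\sigma^2/2\quad\text{for all }i.$$

Apply Lemma 8 with $(0,r)$ in place of $(r,N)$, with $R=\rho$, and with
$$E=\big\{s:\ |s|\le(M'+1)\sqrt\rho,\quad s\le\sqrt\rho\text{ on }[-\rho,\rho/2],\quad s(\rho)\ge M'\sqrt\rho\big\}.$$
By Donsker's theorem, the event supplied by the lemma has probability at least $c(M')$ for large $r$. It is independent of $w$.

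On this event, if $W\le K$, then $w(k)+L_r(k,0)-G(0)\le C_K\sqrt\rho$ for every $k\le\rho/2$. On the other hand, $F_r-G(0)\ge(M'-2K)\sqrt\rho$. Take $M'=C_K+2K+1$. Then (1) gives
$$Q_r((-\infty,\rho/2])\le(2r+1)e^{-\sqrt\rho}\le\tfrac12.$$
Thus $\mathbb E[Q_r(J_i)\mid w]\ge c$ on $\{W\le K\}$ for $1\le i\le\rho/2$.

Finally, by exchangeability and (17),
$$\operatorname{Cov}(F_r,\xi_i)=\mathbb E\big[(F_r^{(i)}-F_r)(\xi_i'-\xi_i)_+\big]\ge\mathbb E\big[Q_r(J_i)(\xi_i'-\xi_i)_+^2\big].$$
This is always nonnegative, and is at least $c\sigma^2$ for $1\le i\le\rho/2$. Summing gives $\kappa_r^+\ge c\sigma^2\rho$. ∎

## 8. Proofs of Theorems 1 and 3

**Proof of Theorem 1.** By the variance bound in (3), we must show that
$$\operatorname{Cov}(F_r,F_N)\asymp\sigma^2r^{2/3}+r^{4/3}N^{-2/3}.$$
Theorem 2 gives the upper bound. It also gives the lower bound when $r/N\le\delta$, for a small constant $\delta$.

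If $r/N>\delta$, then $V_{\rm bulk}\ge cr^{2/3}$, which dominates both terms up to a constant. Also $V_{\rm init}\ge0$ by Harris's inequality, since $\mathbb E[F_n\mid w]$ is nondecreasing in every $\xi_i$. ∎

**Proof of Theorem 3.** The hypothesis of Section 1.1 holds with $\sigma=\min(1,s)$ and some $A$. Fix $M>0$ and put $k_r=\lfloor b_0Mr^{2/3}\rfloor$.

By (2), starting points far from the origin on the scale $r^{2/3}$ are negligible. Replacing the $\oplus$ over starting points by a maximum changes $F_r$ by $O(\log r)$. So (P3) and Donsker's theorem give
$$\frac{(F_r,\,w(k_r))}{a_0r^{1/3}}\Longrightarrow\big(\chi,\sqrt2\,\varsigma B(M)\big).$$
Eighth moments are bounded, so variances and covariances converge. In particular, $\operatorname{Var}F_r\sim a_0^2r^{2/3}\operatorname{Var}\chi$.

The maximizer $u_*$ is almost surely unique, and we use Gaussian integration by parts; see [P] for both. Differentiating the Cameron–Martin formula in the direction $u\mapsto\min(u_+,M)$ gives
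$$\operatorname{Cov}(\chi,B(M))=\sqrt2\,\varsigma\,\mathbb E\min((u_*)_+,M).$$
By (18) and (20), $|\kappa_r^+-\operatorname{Cov}(F_r,w(k_r))|\le CM^{-3}r^{2/3}$. Let $r\to\infty$ and then $M\to\infty$. Since $u_*$ has a symmetric law,
$$r^{-2/3}\kappa_r^+\longrightarrow2a_0^2\varsigma^2\,\mathbb E(u_*)_+=a_0^2\varsigma^2\,\mathbb E|u_*|.$$
The same limit holds for $\kappa_r^-$. It is positive and finite by Theorem 2(b).

When $N/r\to\infty$, both $V_{\rm bulk}$ and the error in Theorem 2(b) are $o(r^{2/3})$. Hence $\operatorname{Cov}(F_r,F_N)\sim a_0^2\varsigma^2\,\mathbb E|u_*|\,r^{2/3}$. Dividing by the standard deviations completes the proof. ∎
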